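\documentclass[leqno]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hbb}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tc}[2]{\theta\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

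\begin{document}
\title{\bfseries Torsion points on irreducible theta divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theta divisor on a principally polarized abelian variety of dimension $g$ misses at least $3^g$ of the $4^g$ two-torsion points, with equality only for products of elliptic curves. This is a theorem of Pareschi and Salvati Manni. They asked for the corresponding bound for irreducible theta divisors, and suggested that it is the number $\binom{2g+1}{g}$ given by hyperelliptic Jacobians. We disprove this in every dimension $g\geq 6$. In dimension six we exhibit an indecomposable abelian variety with at least $390$ vanishing thetanulls, whereas a hyperelliptic Jacobian has $364$. The suggested bound is also wrong by an exponential factor: there are irreducible theta divisors which miss only $(2\sqrt3+o(1))^g$ two-torsion points. More generally, for every fixed $n\geq2$, an irreducible theta divisor can contain all but an exponentially small proportion of the $n$-torsion points. The period matrices are explicit. They glue elliptic curves to an abelian variety of dimension $O(\log g)$ along a linear code without words of large weight.
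\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:introduction}

Let $A$ be a complex principally polarized abelian variety of dimension $g$, and let $\Theta$ be a theta divisor, that is, an effective divisor representing the polarization. For $n\geq2$, put
\begin{equation}
\label{eq:N}
N_n(\Theta)=\#\{x\in A[n] : x\notin\Theta\}.
\end{equation}
If $\Theta$ is symmetric, $N_2(\Theta)$ is the number of nonzero theta constants with half-integral characteristics. The odd theta constants are always zero. The even ones which are zero are called \emph{vanishing thetanulls}, and there are $2^{g-1}(2^g+1)-N_2(\Theta)$ of them.

Marcucci and Pirola \cite{MaP12} conjectured that
\begin{equation}
\label{eq:PS}
N_2(\Theta)\geq3^g,
\end{equation}
with equality only for products of elliptic curves. After partial results in \cite{MaP12,APS17}, this was proved by Pareschi and Salvati Manni \cite[Theorem 1.1]{PaS21}. Pareschi \cite{Par21} then obtained $N_n(\Theta)\geq(n^2-1)^g$ for all $n$. For $g\geq2$ the extremal divisors are reducible, and much less is known about irreducible ones. The classical example with many vanishing thetanulls is the Jacobian of a hyperelliptic curve, whose symmetric theta divisors satisfy
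\begin{equation}
\label{eq:hyperelliptic}
N_2(\Theta)=\binom{2g+1}{g}\sim\frac{2\cdot4^g}{\sqrt{\pi g}}.
\end{equation}
The pattern of its vanishing thetanulls characterizes it among indecomposable principally polarized abelian varieties, by work of Mumford \cite{Mum84} and Poor \cite{Poo94}. In dimension four, the largest number of vanishing thetanulls in the indecomposable case is the hyperelliptic number, ten. It is also attained by a fourfold of Varley which is not a Jacobian \cite{Var86,Deb87}. Beauville found further examples with many vanishing thetanulls, from Gaussian lattices \cite{Bea13a} and from curves with involutions \cite{Bea13b}.

In \cite[Section 4.5]{PaS21}, Pareschi and Salvati Manni ask for an estimate of the number of two-torsion points on an irreducible theta divisor. They propose, as the natural guess, that hyperelliptic Jacobians give the maximum. Equivalently, $N_2(\Theta)\geq\binom{2g+1}{g}$ should hold for every irreducible $\Theta$. We show that this fails from dimension six on.

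\begin{thm}
\label{thm:intro-counterexample}
For every $g\geq6$, there is a principally polarized abelian variety of dimension $g$ with an irreducible symmetric theta divisor $\Theta$ such that
\[
N_2(\Theta)<\binom{2g+1}{g}.
\]
Thus it is indecomposable and has more vanishing thetanulls than a hyperelliptic Jacobian of the same dimension.
\end{thm}

For $g=6$ one can take the period matrix
\begin{equation}
\label{eq:six}
\begin{bmatrix}
t_0&\frac12&\frac12&\frac12&\frac12&\frac12\\[2pt]
\frac12&t_1&0&0&0&0\\[2pt]
\frac12&0&t_2&0&0&0\\[2pt]
\frac12&0&0&t_3&0&0\\[2pt]
\frac12&0&0&0&t_4&0\\[2pt]
\frac12&0&0&0&0&t_5
\end{bmatrix},
\end{equation}
where $t_0,\ldots,t_5$ are the periods of pairwise nonisogenous elliptic curves. At least $390$ of its $2080$ even theta constants vanish. The hyperelliptic number is $364$.

By \eqref{eq:hyperelliptic}, the guess would imply that $N_2(\Theta)=(4-o(1))^g$ for irreducible theta divisors. Even this weaker statement is false.

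\begin{thm}
\label{thm:intro-rate}
For every $g\geq2$, there is a principally polarized abelian variety of dimension $g$ with an irreducible symmetric theta divisor $\Theta$ such that
\[
\frac1{2g}\,(2\sqrt3)^g\leq N_2(\Theta)\leq4g^{3/2}\,(2\sqrt3)^g.
\]
\end{thm}

The constant $2\sqrt3=3.46\ldots$ is the geometric mean of the rates $3$ and $4$ in \eqref{eq:PS} and \eqref{eq:hyperelliptic}. The construction applies to torsion points of any order.

\begin{thm}
\label{thm:intro-torsion}
Let $p$ be a prime number and let $g\geq2$. There is a principally polarized abelian variety of dimension $g$ with an irreducible symmetric theta divisor $\Theta$ such that, for every positive multiple $n$ of $p$,
\[
\frac{N_n(\Theta)}{n^{2g}}\leq(pg)^{3/2}\Big(1-\frac1{n^2}\Big)^{\frac{g-1}{p}}.
\]
\end{thm}

We describe the argument for $n=p=2$. Start from the product of an abelian variety of dimension $k$ and of $\ell=g-k$ elliptic curves. Attach the $j$-th curve to the first factor by inserting a column $\frac12v_j$ in the period matrix, where $v_j\in\Z^k$ is nonzero modulo two. For general factors this makes the theta divisor irreducible (Proposition \ref{prop:irreducible}). Each theta constant is then a combination of $2^k$ products of elliptic theta values. The first $k$ upper entries of its characteristic define a vector $u\in\F_2^k$. If $u\cdot v_j=0$ in $\F_2$, the $j$-th elliptic theta function is still evaluated at two-torsion points, and it vanishes at one of the four (Lemma \ref{lem:support}). Finally, $k\approx\log_2g$ is enough to choose the $v_j$ so that every $u$ is orthogonal to at least roughly half of them (Lemma \ref{lem:vectors}). Half of the elliptic curves then contribute a factor $3$, the others contribute a factor $4$, and the gluing costs only a power of $g$.

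For $g=2$ our matrices are the classical normal form of Weierstrass and Picard for abelian surfaces containing an elliptic curve. For $p=2$ the examples have many involutions, and the fact that involutions force thetanulls to vanish is used in \cite{Bea13b} and pointed out in \cite[Section 4.5]{PaS21}. The choice of the vectors $v_j$ as a union of projective subspaces comes from coding theory, where it goes back to Solomon and Stiffler \cite{SoS65} and to the anticodes of Farrell \cite{Far70}.

\paragraph{Scope.} We do not decide the guess in dimension five, and we do not improve the general lower bound \eqref{eq:PS}. The exponential growth rate of the least value of $N_2(\Theta)$, for $\Theta$ irreducible, therefore lies between $3$ and $2\sqrt3$. See Remark \ref{rem:open}.

\paragraph{Computations.} No computer is needed. The only numerical inputs are Table \ref{tab:small} and one comparison in dimension sixteen.

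\paragraph{Notation.} We write $\Hbb_g$ for the Siegel upper half-space and $x\cdot y$ for the standard bilinear product. For $\tau\in\Hbb_g$ we put $\Lambda_\tau=\Z^g+\tau\Z^g$ and $A_\tau=\Cbb^g/\Lambda_\tau$, with its standard principal polarization.

\paragraph{Structure of the paper.} Section \ref{sec:preliminaries} recalls the facts on theta functions that we use. Section \ref{sec:matrices} defines the period matrices and proves irreducibility. Section \ref{sec:torsion} counts torsion points and proves Theorem \ref{thm:intro-torsion}. Section \ref{sec:two} refines the count for $n=2$ and proves Theorems \ref{thm:intro-counterexample} and \ref{thm:intro-rate}.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Theta functions with characteristics}

For $\tau\in\Hbb_g$, $z\in\Cbb^g$ and $a,b\in\R^g$, put
\begin{equation}
\label{eq:theta}
\tc ab(\tau,z)=\sum_{x\in\Z^g+a}\exp\big(\pi\ii\,x\cdot\tau x+2\pi\ii\,x\cdot(z+b)\big).
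\end{equation}
The series converges absolutely, and its zeros define a theta divisor on $A_\tau$. The following facts are standard, see \cite[Chapters I and II]{Mum83} and \cite[Chapters 3 and 4]{BiL04}.

\begin{lemma}
\label{lem:standard}
\begin{enumerate}
\item For $a,b,a',b'\in\R^g$, the number $\tc{a'}{b'}(\tau,\tau a+b)$ is the product of $\tc{a+a'}{b+b'}(\tau,0)$ and a nonzero factor.
\item For $m\in\Z^g$ we have $\tc a{b+m}=\e^{2\pi\ii\,a\cdot m}\,\tc ab$.
\item For $a,b\in\frac12\Z^g$ we have $\tc ab(\tau,-z)=(-1)^{4a\cdot b}\,\tc ab(\tau,z)$. In particular $\tc ab(\tau,0)=0$ if $4a\cdot b$ is odd.
\item For $g=1$ and $a,b\in\R$, we have $\tc ab(\tau,0)=0$ if and only if $a\equiv b\equiv\frac12\pmod1$.
\item The $2^g$ functions $z\mapsto\tc{\sigma/2}0(\tau,z)$, $\sigma\in\{0,1\}^g$, have no common zero.
\end{enumerate}
\end{lemma}

Part 5 says that the linear system $|2\Theta|$ on $A_{\tau/2}$ has no base point.

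\subsection{Reducible theta divisors}

We use the following case of the decomposition theorem \cite[Theorem 4.3.1]{BiL04}.

\begin{lemma}
\label{lem:decomposition}
If a theta divisor on a principally polarized abelian variety $A$ is not irreducible, then $A$ is the product of two abelian varieties of positive dimensions.
\end{lemma}

We also recall that $\End(B)\otimes\Q$ is a division algebra if $B$ is a simple abelian variety, and that there is no nonzero homomorphism between nonisogenous simple abelian varieties.

\section{The period matrices}
\label{sec:matrices}

Fix a prime number $p$ and integers $k,\ell\geq1$, and put $g=k+\ell$. Choose $T\in\Hbb_k$ and $t_1,\ldots,t_\ell\in\Hbb_1$ such that the abelian varieties
\begin{equation}
\label{eq:factors}
A_T,\ A_{t_1},\ \ldots,\ A_{t_\ell}
\end{equation}
are simple and pairwise nonisogenous. This is possible, since $A_T$ is simple for very general $T$ and every isogeny class of elliptic curves is countable.

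\begin{defi}
\label{def:gluing}
A gluing matrix is an integral $k\times\ell$ matrix $V$ whose columns $v_1,\ldots,v_\ell$ are all nonzero modulo $p$. We associate with it the period matrix
\begin{equation}
\label{eq:tau}
\tau=\begin{bmatrix}T&\frac1pV\\[3pt]\frac1pV^{\mathrm T}&\diag(t_1,\ldots,t_\ell)\end{bmatrix}
\end{equation}
and the divisor $\Theta_V\subset A_\tau$ of the function $z\mapsto\tc\delta\delta(\tau,z)$, where $\delta\in\R^g$ has its first $k$ entries equal to $0$ and its last $\ell$ entries equal to $\frac12$.
\end{defi}

Since $V$ is real, the imaginary part of $\tau$ is block diagonal and positive definite. Hence $\tau\in\Hbb_g$. The theta divisor $\Theta_V$ is symmetric by Lemma \ref{lem:standard}(3).

\begin{prop}
\label{prop:irreducible}
For every gluing matrix $V$, the divisor $\Theta_V$ is irreducible.
\end{prop}

\begin{proof}
Let $\tau_0$ be the matrix obtained from \eqref{eq:tau} by replacing $V$ with zero. Since $\tau-\tau_0$ is rational, $\Lambda_\tau$ and $\Lambda_{\tau_0}$ span the same $\Q$-subspace of $\Cbb^g$. Thus $\End(A_\tau)\otimes\Q$ and $\End(A_{\tau_0})\otimes\Q$ are the same algebra of linear maps of $\Cbb^g$. By the choice of \eqref{eq:factors}, it is a product of $\ell+1$ division algebras, acting on the blocks of
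\[
\Cbb^g=\Cbb^k\oplus\Cbb\oplus\cdots\oplus\Cbb.
\]
Its idempotents are therefore the coordinate projections onto sums of blocks.

Suppose that $\Theta_V$ is not irreducible. By Lemma \ref{lem:decomposition}, there is such a projection $\Pi\neq0,\mathrm{Id}$ with $\Pi(\Lambda_\tau)\subset\Lambda_\tau$. Replacing $\Pi$ by $\mathrm{Id}-\Pi$ if necessary, we may assume that $\Pi$ is the identity on $\Cbb^k$. It then kills the $(k+j)$-th coordinate for some $1\leq j\leq\ell$. The image under $\Pi$ of the $(k+j)$-th column of $\tau$ is $(\frac1pv_j,0)$. This vector lies in $\Lambda_\tau\cap\R^g=\Z^g$, so $v_j\equiv0\pmod p$. This contradicts Definition \ref{def:gluing}.
\end{proof}

\begin{lemma}
\label{lem:expansion}
Let $a=(a',a'')$ and $b=(b',b'')$ belong to $\R^k\times\R^\ell$. For the matrix \eqref{eq:tau} we have
\[
\tc ab(\tau,0)=\sum_{x\in\Z^k+a'}\exp\big(\pi\ii\,x\cdot Tx+2\pi\ii\,x\cdot b'\big)\prod_{j=1}^{\ell}\tc{a''_j}{b''_j+x\cdot v_j/p}(t_j,0).
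\]
\end{lemma}

\begin{proof}
Write the summation variable of \eqref{eq:theta} as $(x,y)$, with $x\in\Z^k+a'$ and $y\in\Z^\ell+a''$. The exponent equals
\[
\pi\ii\,x\cdot Tx+2\pi\ii\,x\cdot b'+\sum_{j=1}^{\ell}\Big(\pi\ii\,t_jy_j^2+2\pi\ii\,y_j\Big(b''_j+\frac{x\cdot v_j}p\Big)\Big).
\]
By absolute convergence, we may sum first over each $y_j$.
\end{proof}

\section{Torsion points of arbitrary order}
\label{sec:torsion}

Throughout this section, $n$ is a positive multiple of $p$. We put $I=\{0,\ldots,n-1\}$ and $\kappa=1-n^{-2}$. For a gluing matrix $V$ and for $u$ in $\Z^k$ or in $\F_p^k$, put
\begin{equation}
\label{eq:z}
Z(u)=\{j : u\cdot v_j\equiv0\pmod p\},\qquad z(u)=\#Z(u).
\end{equation}

\subsection{The count}

For $\alpha,\beta\in I^k$ and $r,s\in I^\ell$, let $F(\alpha,\beta,r,s)$ be the theta constant $\tc ab(\tau,0)$ with
\[
a=\delta+\tfrac1n(\alpha,r),\qquad b=\delta+\tfrac1n(\beta,s).
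\]
By Lemma \ref{lem:standard}(1), $N_n(\Theta_V)$ is the number of quadruples for which $F(\alpha,\beta,r,s)\neq0$. Lemma \ref{lem:expansion}, with $x=\nu+\frac\alpha n$, gives
\begin{equation}
\label{eq:F}
F(\alpha,\beta,r,s)=\sum_{\nu\in\Z^k}\exp\Big(\pi\ii\big(\nu+\tfrac\alpha n\big)\cdot T\big(\nu+\tfrac\alpha n\big)+2\pi\ii\big(\nu+\tfrac\alpha n\big)\cdot\tfrac\beta n\Big)P_{\alpha,\nu}(r,s),
\end{equation}
where
\begin{equation}
\label{eq:P}
P_{\alpha,\nu}(r,s)=\prod_{j=1}^{\ell}\tc{\frac12+\frac{r_j}n}{\frac12+\frac{s_j}n+\frac{\nu\cdot v_j}p+\frac{\alpha\cdot v_j}{np}}(t_j,0).
\end{equation}
Let $S_{\alpha,\nu}\subset I^\ell\times I^\ell$ be the set of pairs $(r,s)$ with $P_{\alpha,\nu}(r,s)\neq0$.

\begin{lemma}
\label{lem:support}
A pair $(r,s)$ lies outside $S_{\alpha,\nu}$ if and only if there is $j\in Z(\alpha)$ such that
\begin{equation}
\label{eq:zero}
r_j=0\quad\text{and}\quad s_j\equiv-\frac np\,\nu\cdot v_j-\frac{\alpha\cdot v_j}p\pmod n.
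\end{equation}
Consequently $S_{\alpha,\nu}$ has $n^{2\ell}\kappa^{z(\alpha)}$ elements, and it depends on $\nu$ only through the residues modulo $p$ of the integers $\nu\cdot v_j$, $j\in Z(\alpha)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:standard}(4), the $j$-th factor of \eqref{eq:P} vanishes if and only if $r_j=0$ and
\[
s_j+\frac np\,\nu\cdot v_j+\frac{\alpha\cdot v_j}p\in n\Z.
\]
The first two terms are integers, since $p$ divides $n$. If $j\notin Z(\alpha)$, the third is not an integer and the factor never vanishes. If $j\in Z(\alpha)$, the condition is \eqref{eq:zero}, which holds for exactly one of the $n^2$ pairs $(r_j,s_j)$. The remaining assertions follow.
\end{proof}

\begin{prop}
\label{prop:count}
For every gluing matrix $V$ we have
\[
N_n(\Theta_V)\leq n^{2g}\sum_{u\in\F_p^k}\kappa^{z(u)}.
\]
\end{prop}

\begin{proof}
Fix $\alpha$ and $\beta$. If $F(\alpha,\beta,r,s)\neq0$, then $(r,s)\in S_{\alpha,\nu}$ for some $\nu$, by \eqref{eq:F}. By Lemma \ref{lem:support} there are at most $p^k$ distinct sets $S_{\alpha,\nu}$, so there are at most $p^kn^{2\ell}\kappa^{z(\alpha)}$ such pairs. There are $n^k$ choices of $\beta$, and each $u\in\F_p^k$ is the reduction of $(n/p)^k$ vectors $\alpha\in I^k$. Since $n^k(n/p)^kp^kn^{2\ell}=n^{2g}$, the bound follows.
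\end{proof}

\subsection{The choice of the gluing matrix}

We need $z(u)$ to be large for all $u$ simultaneously. In other words, the linear code spanned by the rows of $V$ modulo $p$ should have no word of large weight. The next lemma is the construction of \cite{SoS65,Far70}, in the form that we need.

\begin{lemma}
\label{lem:vectors}
If $1\leq\ell\leq p^k$, there is a $k\times\ell$ gluing matrix such that
\[
z(u)\geq\frac{\ell-(p-1)k-1}p\quad\text{for every }u\in\F_p^k.
\]
\end{lemma}

\begin{proof}
Let $d_i=\frac{p^i-1}{p-1}$ be the number of lines in $\F_p^i$. Then $d_0=0$ and $d_i=pd_{i-1}+1$.

We claim that every integer $m$ with $0\leq m\leq pd_k$ is a sum of at most $(p-1)k+1$ numbers taken from $d_1,\ldots,d_k$, with repetitions allowed. For $k=1$ this is clear. Let $k\geq2$. If $m=pd_k$, then $p$ terms suffice. Otherwise $m=qd_k+m'$ with $0\leq q\leq p-1$ and $0\leq m'\leq d_k-1=pd_{k-1}$, and the claim follows by induction.

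Since $\ell\leq p^k\leq pd_k$, we can write $\ell=d_{i_1}+\cdots+d_{i_c}$ with $1\leq i_h\leq k$ and $c\leq(p-1)k+1$. For each $h$, choose one nonzero vector on each line of the coordinate subspace $\F_p^{i_h}\subset\F_p^k$. Take integral lifts of these $\ell$ vectors as the columns of $V$. For $u\in\F_p^k$, the kernel of $v\mapsto u\cdot v$ on $\F_p^{i_h}$ has dimension at least $i_h-1$, so it contains at least $d_{i_h-1}=(d_{i_h}-1)/p$ lines. Summing over $h$ gives $z(u)\geq(\ell-c)/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro-torsion}]
Let $k\geq1$ be the integer with $p^{k-1}<g\leq p^k$. Since $k\leq p^{k-1}<g$, the integer $\ell=g-k$ satisfies $1\leq\ell\leq p^k$. Let $V$ be given by Lemma \ref{lem:vectors}. It does not depend on $n$, and $\Theta_V$ is irreducible by Proposition \ref{prop:irreducible}. For every $u$ we have $z(u)\geq\frac{g-1}p-k$. Proposition \ref{prop:count} gives
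\[
\frac{N_n(\Theta_V)}{n^{2g}}\leq\Big(\frac p\kappa\Big)^k\kappa^{\frac{g-1}p}.
\]
Finally $\kappa^{-1}\leq\frac43\leq\sqrt p$ and $p^k<pg$, so that $(p/\kappa)^k\leq(pg)^{3/2}$.
\end{proof}

\section{Two-torsion points}
\label{sec:two}

In this section $n=p=2$, and we identify $I^k=\{0,1\}^k$ with $\F_2^k$. By Lemma \ref{lem:standard}(3), $F(\alpha,\beta,r,s)$ can be nonzero only if
\begin{equation}
\label{eq:parity}
\alpha\cdot\beta+\sum_{j=1}^{\ell}(1+r_j)(1+s_j)\equiv0\pmod2.
\end{equation}

\subsection{Upper and lower bounds}

\begin{prop}
\label{prop:upper}
For every gluing matrix $V$ we have
\[
\frac{N_2(\Theta_V)}{4^g}\leq\Big(\frac34\Big)^{\ell}+\frac14\sum_{u\in\F_2^k\setminus\{0\}}\Big(\frac34\Big)^{z(u)}.
\]
\end{prop}

\begin{proof}
As in the proof of Proposition \ref{prop:count}, the value $\alpha=0$ contributes at most $4^k3^\ell$ nonzero constants. Let $\alpha\neq0$. The integers $\alpha\cdot v_j$, $j\in Z(\alpha)$, are even, so $S_{\alpha,\nu+\alpha}=S_{\alpha,\nu}$ by Lemma \ref{lem:support}. Hence there are at most $2^{k-1}$ distinct sets $S_{\alpha,\nu}$. For each $(r,s)$, exactly $2^{k-1}$ vectors $\beta$ satisfy \eqref{eq:parity}. Thus $\alpha$ contributes at most $4^{k-1}4^\ell(\frac34)^{z(\alpha)}$ nonzero constants.
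\end{proof}

For $k=1$ we need the parity condition for $\alpha=0$ as well.

\begin{prop}
\label{prop:star}
Let $k=1$ and $V=(1,\ldots,1)$. Then $N_2(\Theta_V)\leq4^{g-1}+3^g-2^g+1$.
\end{prop}

\begin{proof}
For $\alpha=1$, condition \eqref{eq:parity} determines $\beta$ from $(r,s)$. This gives at most $4^\ell=4^{g-1}$ nonzero constants.

Let $\alpha=0$, and put $J=\{j:r_j=0\}$. By Lemma \ref{lem:support}, $P_{0,\nu}(r,s)=0$ as soon as $s_j\equiv\nu\pmod2$ for some $j\in J$. Therefore $F(0,\beta,r,s)\neq0$ requires $s$ to be constant on $J$. There are $3^\ell$ pairs $(r,s)$ with $s_j=1$ for all $j\in J$, including those with $J=\varnothing$. For the other admissible pairs, $J$ is nonempty and $s_j=0$ on $J$. Then \eqref{eq:parity} says that $\#J$ is even. The number of these pairs is
\[
\sum_{\substack{i\geq2\\ i\text{ even}}}\binom\ell i2^{\ell-i}=\frac{3^\ell+1}2-2^\ell.
\]
With the two choices of $\beta$, the value $\alpha=0$ contributes at most $2\cdot3^\ell+3^\ell+1-2^{\ell+1}=3^g-2^g+1$ nonzero constants.
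\end{proof}

For $g=6$, the period matrix of Proposition \ref{prop:star} is \eqref{eq:six}. The bound is $1690$, which gives at least $2080-1690=390$ vanishing thetanulls.

\begin{prop}
\label{prop:lower}
For every gluing matrix $V$ we have
\[
N_2(\Theta_V)\geq\sum_{u\in\F_2^k}3^{z(u)}4^{\ell-z(u)}\geq3^{-k/2}(2\sqrt3)^g.
\]
\end{prop}

\begin{proof}
Fix $\alpha$ and $r$, and put $v=\sum_j(1+r_j)v_j\in\Z^k$. In \eqref{eq:F}, write $\nu=\sigma+2w$ with $\sigma\in\{0,1\}^k$ and $w\in\Z^k$. By Lemma \ref{lem:standard}(2),
\[
P_{\alpha,\sigma+2w}(r,s)=(-1)^{w\cdot v}P_{\alpha,\sigma}(r,s).
\]
Hence
\begin{equation}
\label{eq:fourier}
F(\alpha,\beta,r,s)=\ii^{\alpha\cdot\beta}\sum_{\sigma\in\{0,1\}^k}(-1)^{\sigma\cdot\beta}c_\sigma P_{\alpha,\sigma}(r,s),
\end{equation}
where
\[
c_\sigma=\sum_{w\in\Z^k}(-1)^{w\cdot v}\exp\Big(\pi\ii\big(\sigma+2w+\tfrac\alpha2\big)\cdot T\big(\sigma+2w+\tfrac\alpha2\big)\Big)
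\]
does not depend on $\beta$ or $s$. Expanding the exponent in the variable $w+\frac\sigma2$ gives
\[
c_\sigma=\exp\Big(\frac{\pi\ii}4\,\alpha\cdot T\alpha-\frac{\pi\ii}2\,\sigma\cdot v\Big)\,\tc{\sigma/2}0\Big(4T,\,T\alpha+\frac v2\Big).
\]
By Lemma \ref{lem:standard}(5), there is $\sigma$ with $c_\sigma\neq0$. We fix such a $\sigma$.

By Lemma \ref{lem:support}, there are $2^{\ell-i(r)}$ vectors $s$ with $P_{\alpha,\sigma}(r,s)\neq0$, where $i(r)$ is the number of $j\in Z(\alpha)$ with $r_j=0$. For each of them, the sum in \eqref{eq:fourier} is the Fourier transform on $\F_2^k$ of a nonzero function, so it is nonzero for at least one $\beta$. Since $\sum_r2^{\ell-i(r)}=3^{z(\alpha)}4^{\ell-z(\alpha)}$, the first inequality follows.

Each $v_j$ is nonzero modulo two, hence orthogonal to exactly half of the vectors $u$. The mean value of $z(u)$ is therefore $\ell/2$. By the inequality of arithmetic and geometric means, the sum over $u$ is at least $2^k12^{\ell/2}=3^{-k/2}(2\sqrt3)^g$.
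\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro-rate}]
Take the divisor constructed in the proof of Theorem \ref{thm:intro-torsion} for $p=2$. Then
\[
N_2(\Theta_V)\leq(2g)^{3/2}\,4^g\Big(\frac34\Big)^{\frac{g-1}2}=\frac{4\sqrt2}{\sqrt3}\,g^{3/2}(2\sqrt3)^g\leq4g^{3/2}(2\sqrt3)^g.
\]
The lower bound follows from Proposition \ref{prop:lower}, because $3^{k/2}\leq2^k<2g$.
\end{proof}

\subsection{Comparison with hyperelliptic Jacobians}

\begin{table}[ht]
\centering
\begin{tabular}{r|r|r}
$g$&$4^{g-1}+3^g-2^g+1$&$\binom{2g+1}{g}$\\[2pt]
\hline
6&1690&1716\\
7&6156&6435\\
8&22690&24310\\
9&84708&92378\\
10&320170&352716\\
11&1223676&1352078\\
12&4721650&5200300\\
13&18363348&20058300
\end{tabular}
\caption{The bound of Proposition \ref{prop:star} and the hyperelliptic value of $N_2$.}
\label{tab:small}
\end{table}

\begin{proof}[Proof of Theorem \ref{thm:intro-counterexample}]
All the divisors below are irreducible by Proposition \ref{prop:irreducible}. For $6\leq g\leq13$, the theorem follows from Proposition \ref{prop:star} and Table \ref{tab:small}.

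Let $g\geq14$, and put $q=\lfloor\frac{g-2}3\rfloor\geq4$. Take $k=2$ and $\ell=g-2$, and let each of $(1,0)$, $(0,1)$, $(1,1)$ occur at least $q$ times among the columns of $V$. Every nonzero $u\in\F_2^2$ is orthogonal to one of these vectors, so $z(u)\geq q$. Proposition \ref{prop:upper} gives
\[
\frac{N_2(\Theta_V)}{4^g}\leq f(q),\qquad\text{where }f(q)=\Big(\frac34\Big)^{3q}+\Big(\frac34\Big)^{q+1}.
\]
Put $h_m=4^{-m}\binom{2m+1}m$. Then $h_{m+1}/h_m=\frac{2m+3}{2m+4}$, so the sequence $(h_m)$ is decreasing. Since $g\leq3q+4$, it suffices to prove $f(q)<h_{3q+4}$ for all $q\geq4$. For $q=4$,
\[
f(4)=\frac{531441}{16777216}+\frac{243}{1024}<\frac{27}{100}<\frac{1166803110}{4294967296}=h_{16}.
\]
Moreover $f(q+1)\leq\frac34f(q)$, whereas $h_{m+3}\geq(\frac{35}{36})^3h_m>\frac34h_m$ for $m\geq16$. The inequality follows by induction on $q$.
\end{proof}

Theorem \ref{thm:intro-rate} can be restated in terms of the Kummer variety, the image of $A$ in $\mathbb P^{2^g-1}$ under $|2\Theta|$.

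\begin{cor}
\label{cor:kummer}
For every $g\geq2$, there is an indecomposable principally polarized abelian variety of dimension $g$ whose Kummer variety imposes at most $4g^{3/2}(2\sqrt3)^g$ independent conditions on the $2^{g-1}(2^g+1)$-dimensional space of quadratic forms.
\end{cor}

\begin{proof}
The number of conditions is the rank of the multiplication map $\Sym^2H^0(A,2\Theta)\to H^0(A,4\Theta)$. For a symmetric theta divisor, this rank equals $N_2(\Theta)$ by a theorem of Kempf \cite{Kem88}, in the form given in \cite[Theorem 2.1]{PaS21}. Apply Theorem \ref{thm:intro-rate}.
\end{proof}

\begin{remark}
\label{rem:open}
Three questions remain open.
\begin{enumerate}
\item For $g=5$, the bound of Proposition \ref{prop:star} is $468$ and the hyperelliptic value is $462$. We have no counterexample in this dimension.
\item By Proposition \ref{prop:lower}, no choice of gluing matrices with $p=2$ and $k=o(g)$ gives a rate smaller than $2\sqrt3$. We do not know whether $N_2(\Theta)\geq(2\sqrt3-o(1))^g$ holds for all irreducible theta divisors.
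\item Our abelian varieties are indecomposable, but they are isogenous to products. The results say nothing about the least value of $N_2(\Theta)$ on simple abelian varieties.
\end{enumerate}
\end{remark}

\end{document}
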